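\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cir}{\mathbb{S}^1}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\sig}{\sigma}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ei}[1]{\mathrm{e}^{#1}}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\charac}{Char}
\DeclareMathOperator{\sgn}{sgn}

\title{Counting the Basic Solutions of\\ Planar Elliptic Equations with Degeneracies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

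\noindent{\bf Abstract.} This note concerns first order equations in the plane that are elliptic away from a circle. A short proof is given of Meziani's theorem that each integer is the winding number of exactly two independent basic solutions. Only linear ordinary differential equations and Rouch\'e's theorem are used. The original statement is shown to fail in one case, which is determined exactly. In that case the second solution carries a logarithm.

\begin{center}
CONTENTS
\end{center}
\begin{itemize}
\item[] Introduction
\item[1] Preliminaries
\item[2] Basic Solutions
\begin{itemize}
\item[2.1] Nonvanishing and winding numbers
\item[2.2] Counting the zeros of the spectral function
\item[2.3] Real double zeros
\item[2.4] Main result
\end{itemize}
\item[3] Example
\item[] References
\end{itemize}

\section*{Introduction}

This note concerns equations built on the vector field $\lam\partial_t-ir\partial_r$, $\mathrm{Re}\,\lam>0$, on the cylinder $\R\times\cir$. It is the normal form of a class of planar vector fields that lose ellipticity to first order along a closed curve (see \cite{Mez-JFA}). In \cite{Mez}, Meziani studies the operators
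\begin{equation}\label{op}
\cl_\ep u=\lam_\ep\frac{\partial u}{\partial t}-ir\frac{\partial u}{\partial r}+i\lam_\ep\nu u-c(t)\ov{u},
\qquad \lam_\ep=a+ib\ep,\quad \ep\in\R,
\end{equation}
through their \emph{basic solutions}. These are the nonzero solutions of $\cl_\ep w=0$ in $\R^+\times\cir$ that can be written as
\begin{equation}\label{basic}
w(r,t)=r^\sig\phi(t)+\ov{r^\sig\psi(t)}
\end{equation}
with $\sig\in\C$ and $\phi,\psi\in C^1(\cir,\C)$. The main result of \cite{Mez}, Theorem 2.1, on which the kernels and series expansions of that paper rest, makes three assertions.\footnote{Numbered references to \cite{Mez} are to the arXiv version, the only one we consulted.} For each $j\in\Z$ there are exactly two $\R$-independent basic solutions with winding number $j$. Their exponents $\sig_j^\pm$ are continuous in $\ep$. These exponents are equal when they are not real.

The first assertion needs a correction. For
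\[
\cl u=(1+i)u_t-iru_r-i\ei{2it}\ov{u},
\]
the only basic solutions with winding number $1$ are the real multiples of $(1-i)r\ei{it}$ (section 3). We prove the second and third assertions in general. We prove the first except when $\sig_j^+=\sig_j^-$ is real and $b\ep\sig_j^\pm\ne0$, and we show that in this case it is always false: the second solution then has the form $r^\sig(g(t)+f(t)\log r)$. For a given operator this happens for at most finitely many $j$.

The proof in \cite{Mez} starts from the case $\ep=0$, taken from \cite{Mez-CV}, and follows the exponents along the branches of an analytic variety. It uses a similarity principle for a singular Cauchy--Riemann equation, the adjoint operator and Green's formula, a second variation of the monodromy matrix, the Weierstrass preparation theorem, and a separate study of imaginary exponents. None of these is needed here. One identity shows that basic solutions have no zeros, so that a winding number is attached to each zero of an entire function $F$. The number of zeros with winding number $j$ does not change when $c$ is deformed to $0$, and for $c=0$ it is visibly two.

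We should mention the origin of these ideas. When $\lam_\ep$ is real, the exponents are the eigenvalues of a self-adjoint operator on the circle, and the count is a lemma of Hofer, Wysocki and Zehnder \cite[Lemma 3.6]{HWZ} (see also \cite[Lecture 3]{Wen}). Their proof deforms the coefficient and applies Kato's perturbation theory. We borrow the deformation and show that it works without self-adjointness. The computation of $(|\phi|^2-|\psi|^2)'$ is a form of the classical Lagrange identity for Dirac systems, and counting by Rouch\'e's theorem is standard in periodic spectral theory. The function $F$, the constancy of winding numbers under deformation, the integration in Proposition \ref{bound}, and the family that contains our example all appear in \cite{Mez}. No result from these works is assumed.

In section 1, we pass to a system of ordinary differential equations. The theorem is proved in section 2, and the example is computed in section 3.

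\section{Preliminaries}

We describe the basic solutions by means of a monodromy matrix and record an elementary lemma.

Let $\cir=\R/2\pi\Z$, and fix $a>0$, $b,\nu\in\R$ and $c\in C^0(\cir,\C)$. We write $\lam$ for $\lam_\ep$, and periodic always means $2\pi$-periodic. Denote by $W(\sig)$ the real vector space of solutions of $\cl_\ep w=0$ of the form \eqref{basic}. The triples $(\sig,\phi,\psi)$ and $(\ov\sig,\ov\psi,\ov\phi)$ define the same function, so $W(\ov\sig)=W(\sig)$. Substitution in \eqref{op} shows that each periodic solution of
\begin{equation}\label{sys}
\left\{\begin{aligned}
\lam\phi'&=i(\sig-\lam\nu)\phi+c\psi\\
\ov\lam\psi'&=-i(\sig-\ov\lam\nu)\psi+\ov{c}\phi
\end{aligned}\right.
\end{equation}
gives an element of $W(\sig)$. If $\sig\notin\R$, this correspondence is bijective, because $r^\sig$ and $r^{\ov\sig}$ are independent. If $\sig\in\R$, then $W(\sig)$ consists of the functions $r^\sig f(t)$ with $f$ a periodic solution of
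\begin{equation}\label{real}
\lam f'=i(\sig-\lam\nu)f+c\ov{f},
\end{equation}
and $r^\sig f$ comes from the solution $(f/2,\ov f/2)$ of \eqref{sys}. Equation \eqref{real} is a real $2\times2$ system for $f=x+iy$. System \eqref{sys} is its complexification, written in the coordinates $\phi=x+iy$, $\psi=x-iy$.

Let $\BB(\sig)$ be the monodromy matrix of \eqref{sys}, which sends the value of a solution at $0$ to its value at $2\pi$. Set
\[
F(\sig)=\det(\BB(\sig)-\II),\qquad d(\sig)=\dim_\C\ker(\BB(\sig)-\II).
\]
The \emph{spectral function} $F$ is entire, and it is jointly continuous in $\sig$, $\ep$ and $c$. By the preceding paragraph,
\begin{equation}\label{dim}
\dim_\R W(\sig)=\begin{cases}2d(\sig)&\text{if }\sig\notin\R,\\ d(\sig)&\text{if }\sig\in\R.\end{cases}
\end{equation}
In particular, $F(\sig)=0$ exactly when $W(\sig)\ne\{0\}$. At a simple zero of $F$ we have $d=1$, since $\BB(\sig_0)=\II$ forces $F(\sig)=O(|\sig-\sig_0|^2)$. Liouville's formula gives
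\begin{equation}\label{det}
\det\BB(\sig)=\exp\left(4\pi b\ep\sig/|\lam|^2\right).
\end{equation}

\begin{lem}\label{sign}
Let $h$ be a real periodic $C^1$ function with $h'=\kappa h+q$, where $\kappa\in\R$ and $q$ has no zeros. Then $\kappa h(t)q(t)<0$ for every $t$.
\end{lem}

\begin{proof}
The function $\ei{-\kappa t}h(t)$ is strictly monotone, so it cannot vanish at both $t_0$ and $t_0+2\pi$. Hence $h$ has no zeros. Thus $h$ and $q$ have constant signs, and $\kappa\int_0^{2\pi}h=-\int_0^{2\pi}q$ gives the claim.
\end{proof}

\section{Basic Solutions}

In this section we attach a winding number to each zero of $F$, count the zeros with a given winding number, and read off the basic solutions.

\subsection{Nonvanishing and winding numbers}

We first show that basic solutions have no zeros, and that the winding number confines the exponent to a disc.

\begin{prop}\label{dom}
If $\sig=\alpha+i\beta$ with $\beta\ne0$, and $(\phi,\psi)$ is a nonzero periodic solution of \eqref{sys}, then
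\begin{equation}\label{ineq}
b\ep\alpha\beta\left(|\phi(t)|^2-|\psi(t)|^2\right)>0\qquad\forall t\in\R.
\end{equation}
Moreover, no basic solution has a zero in $\R^+\times\cir$.
\end{prop}

\begin{proof}
From \eqref{sys} we get
\begin{align*}
(|\phi|^2)'&=-2\,\mathrm{Im}(\sig/\lam)\,|\phi|^2+2\,\mathrm{Re}(c\psi\ov\phi/\lam),\\
(|\psi|^2)'&=\phantom{-}2\,\mathrm{Im}(\sig/\ov\lam)\,|\psi|^2+2\,\mathrm{Re}(c\psi\ov\phi/\lam).
\end{align*}
The terms containing $c$ cancel in the difference $h=|\phi|^2-|\psi|^2$, and
\[
h'=\frac{2b\ep\alpha}{|\lam|^2}\,h-\frac{2a\beta}{|\lam|^2}\left(|\phi|^2+|\psi|^2\right).
\]
The last term has no zeros, by uniqueness for \eqref{sys}. So Lemma \ref{sign} gives \eqref{ineq}, and the corresponding basic solution satisfies $|w|\ge r^\alpha\bigl||\phi|-|\psi|\bigr|>0$. For real $\sig$, a basic solution $r^\sig f$ has no zeros by uniqueness for \eqref{real}.
\end{proof}

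Note that \eqref{ineq} implies $F(i)\ne0$, so the zeros of $F$ are isolated.

The winding number $\ind(w)$ of $t\mapsto w(r,t)$ is now defined for every basic solution, and it does not depend on $r$. When $\sig\notin\R$, we can arrange that $|\phi|>|\psi|$ by passing, if necessary, to $(\ov\sig,\ov\psi,\ov\phi)$. Then $\ind(w)=\ind(\phi)$. As in \cite{Mez}, the \emph{exponent} of $w$ is the number $\sig$ so normalized, or $\sig$ itself when it is real, and $\charac(w)=(\sig,\ind(w))$. By \eqref{ineq}, of two conjugate nonreal zeros of $F$, the exponent is the one with $b\ep\alpha\beta>0$.

All nonzero elements of $W(\sig)$ have the same winding number. Indeed, two of them are either proportional or joined by a segment of basic solutions, none of which has a zero. For a zero $\sig$ of $F$, we denote this integer by $J(\sig)$. Clearly $J(\ov\sig)=J(\sig)$.

\begin{prop}\label{bound}
If $\charac(w)=(\sig,j)$, then
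\[
|\sig-\lam(j+\nu)|\le\|c\|,\qquad\text{where}\quad\|c\|=\frac1{2\pi}\int_0^{2\pi}|c(t)|\,dt.
\]
\end{prop}

\begin{proof}
The function $w$ comes from a solution of \eqref{sys} in which $\phi$ has no zeros, $\ind(\phi)=j$ and $|\psi|\le|\phi|$. For real $\sig$, this is $(f/2,\ov f/2)$. Divide the first equation by $\phi$ and integrate to obtain
\[
2\pi i\lam j=2\pi i(\sig-\lam\nu)+\int_0^{2\pi}c\,\frac{\psi}{\phi}\,dt.\qedhere
\]
\end{proof}

\subsection{Counting the zeros of the spectral function}

We now deform $c$ to $0$. In this subsection, $c$ is replaced by $sc$, and we write $F(\sig,p)$ and $J(\sig,p)$ with $p=(\ep,s)\in\R^2$.

\begin{lem}\label{const}
The function $J$ is locally constant on the closed set $Z=\{(\sig,p);\ F(\sig,p)=0\}$.
\end{lem}

\begin{proof}
Suppose that $(\sig_n,p_n)\to(\sig,p)$ in $Z$, with $J(\sig_n,p_n)\ne J(\sig,p)$ for every $n$. Choose nonzero periodic solutions $(\phi_n,\psi_n)$ of the corresponding systems \eqref{sys}. After multiplication by complex constants, we can assume that
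\[
\phi_n(0)\psi_n(0)\ge0\quad\text{and}\quad|\phi_n(0)|+|\psi_n(0)|=1.
\]
The functions $w_n$ given by \eqref{basic} then satisfy $|w_n(1,0)|=1$. Along a subsequence the initial values converge, so $(\phi_n,\psi_n)$ converges uniformly to a periodic solution of the system at $(\sig,p)$. The associated function $w$ satisfies $|w(1,0)|=1$. It is therefore a basic solution, and it has no zeros. Since $w_n(1,\cdot)\to w(1,\cdot)$ uniformly, $\ind(w_n)=\ind(w)$ for large $n$, a contradiction.
\end{proof}

\begin{prop}\label{count}
For every $j\in\Z$ and $p\in\R^2$, the function $F(\cdot,p)$ has exactly two zeros with $J=j$, counted with multiplicity. As an unordered pair, they depend continuously on $p$.
\end{prop}

\begin{proof}
Let $Z_j(p)$ be the set of these zeros. By Proposition \ref{bound}, it lies in the disc $|\sig|\le|\lam(j+\nu)|+|s|\,\|c\|$, so it is finite. Let $N_j(p)$ be the sum of the multiplicities of its points.

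Fix $p_0$. Center small open discs at the points of $Z_j(p_0)$, with disjoint closures that contain no other zero of $F(\cdot,p_0)$, and let $D$ be their union (possibly empty). We claim that, for $p$ near $p_0$, the zeros of $F(\cdot,p)$ in $D$ are exactly the points of $Z_j(p)$. Otherwise there are $(\sig_n,p_n)\in Z$ with $p_n\to p_0$ such that
\begin{itemize}
\item either $\sig_n\in D$ and $J(\sig_n,p_n)\ne j$ for all $n$,
\item or $\sig_n\notin D$ and $J(\sig_n,p_n)=j$ for all $n$.
\end{itemize}
In both cases $\sig_n$ is bounded, and a subsequence converges to a zero $\sig$ of $F(\cdot,p_0)$. By Lemma \ref{const}, in the first case $\sig\in\ov D$ and $J(\sig,p_0)\ne j$, and in the second case $\sig\notin D$ and $J(\sig,p_0)=j$. Both contradict the choice of $D$.

By Rouch\'e's theorem, the number of zeros of $F(\cdot,p)$ in each disc is constant for $p$ near $p_0$. Hence $N_j$ is locally constant, and so constant on $\R^2$. Since the discs can be taken arbitrarily small, the zeros vary continuously.

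It remains to compute $N_j$ for $s=0$. The system is then diagonal, and
\[
F=\left(\ei{2\pi i(\sig/\lam-\nu)}-1\right)\left(\ei{-2\pi i(\sig/\ov\lam-\nu)}-1\right).
\]
The first factor has the simple zeros $\lam(k+\nu)$, $k\in\Z$, and the second has their conjugates. The basic solution $r^{\lam(k+\nu)}\ei{ikt}$ shows that $J=k$ at $\lam(k+\nu)$ and at its conjugate. Each factor thus contributes one zero with $J=j$, and $N_j=2$.
\end{proof}

\subsection{Real double zeros}

We return to $s=1$. A real double zero of $F$ need not give two basic solutions, and the next proposition tells when it does.

\begin{prop}\label{double}
Let $\sig\in\R$ be a double zero of $F$. If $b\ep\sig=0$, then $\dim W(\sig)=2$. If $b\ep\sig\ne0$, then $W(\sig)$ is spanned by one function $r^\sig f(t)$, and there is a periodic function $g$ such that
\begin{equation}\label{log}
u(r,t)=r^\sig\bigl(g(t)+f(t)\log r\bigr)
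\end{equation}
solves $\cl_\ep u=0$, has no zeros, and has winding number $J(\sig)$.
\end{prop}

\begin{proof}
If $d(\sig)=2$, then $\BB(\sig)=\II$, and \eqref{det} gives $b\ep\sig=0$. By \eqref{dim}, it suffices to show that when $d(\sig)=1$, the solution \eqref{log} exists and $b\ep\sig\ne0$.

For $\tau\in\R$, let $\BB_0(\tau)$ be the real monodromy matrix of \eqref{real}, with $\tau$ in place of $\sig$. It is similar to $\BB(\tau)$. Since $\BB_0(\sig)\ne\II$, the adjugate of $\BB_0(\tau)-\II$ has a column $v(\tau)$ with $v(\sig)\ne0$. Let $f_\tau$ be the solution with initial value $v(\tau)\in\R^2=\C$. Then
\[
|f_\tau(2\pi)-f_\tau(0)|=|(\BB_0(\tau)-\II)v(\tau)|=|F(\tau)|=O(|\tau-\sig|^2).
\]
Hence $f=f_\sig$ and $g=\partial_\tau f_\tau|_{\tau=\sig}$ each take the same value at $0$ and at $2\pi$. They solve \eqref{real} and
\begin{equation}\label{chain}
\lam g'=i(\sig-\lam\nu)g+c\ov g+if,
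\end{equation}
so they are periodic. These two equations say that \eqref{log} solves $\cl_\ep u=0$. They also show that $h=\mathrm{Im}(\ov fg)$ satisfies
\[
h'=\frac{2b\ep\sig}{|\lam|^2}\,h+\frac{a}{|\lam|^2}\,|f|^2,
\]
because the terms containing $c$ in $(\ov fg)'$ add up to the real number $2\,\mathrm{Re}(c\ov f\ov g/\lam)$. As $f$ has no zeros, Lemma \ref{sign} gives $b\ep\sig h<0$. Thus $b\ep\sig\ne0$, and $\mathrm{Im}(u/f)=r^\sig h/|f|^2$ never vanishes. So $u$ has no zeros and has the same winding number as $f$.
\end{proof}

\subsection{Main result}

We can now describe all basic solutions with a given winding number.

\begin{theo}\label{main}
For every $j\in\Z$ there are continuous functions $\sig_j^\pm:\R\to\C$ such that, for each $\ep$, the basic solutions of $\cl_\ep$ with winding number $j$ are the nonzero elements of $W(\sig_j^+(\ep))$ and of $W(\sig_j^-(\ep))$, and have exponents $\sig_j^+(\ep)$ and $\sig_j^-(\ep)$ respectively. Exactly one of the following holds.
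\begin{enumerate}
\item[(a)] $\sig_j^-<\sig_j^+$ are real, and each space $W(\sig_j^\pm)$ has dimension $1$.
\item[(b)] $\sig_j^-=\sig_j^+\notin\R$, and $W(\sig_j^+)$ has dimension $2$.
\item[(c)] $\sig_j^-=\sig_j^+\in\R$, $b\ep\sig_j^+=0$, and $W(\sig_j^+)$ has dimension $2$.
\item[(d)] $\sig_j^-=\sig_j^+\in\R$, $b\ep\sig_j^+\ne0$, and $W(\sig_j^+)$ has dimension $1$. A second independent solution with winding number $j$ is given by \eqref{log}.
\end{enumerate}
In cases (a), (b) and (c), there are thus exactly two $\R$-independent basic solutions $w_j^\pm$ with winding number $j$, and $\charac(w_j^\pm)=(\sig_j^\pm,j)$. For each $\ep$, case (d) occurs for at most finitely many $j$.
\end{theo}

\begin{proof}
Let $z_1,z_2$ be the two zeros of $F$ with $J=j$. The basic solutions with winding number $j$ are the nonzero elements of $W(z_1)$ and $W(z_2)$. Since $J(\ov\sig)=J(\sig)$, the two zeros are either real or conjugate. Hence
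\[
m=\frac{z_1+z_2}{2}\quad\text{and}\quad\Delta=\left(\frac{z_1-z_2}{2}\right)^2
\]
are real, and they are continuous in $\ep$ by Proposition \ref{count}. By Proposition \ref{dom}, $b\ep m\ne0$ wherever $\Delta<0$, and the exponents are
\[
\sig_j^\pm=\begin{cases}m\pm\sqrt\Delta&\text{if }\Delta\ge0,\\ m+i\sgn(b\ep m)\sqrt{-\Delta}&\text{if }\Delta<0.\end{cases}
\]
These functions are continuous, because the sign is locally constant on $\{\Delta<0\}$ and $|\sig_j^\pm-m|=\sqrt{|\Delta|}$.

If $\Delta\ne0$, both zeros are simple, and \eqref{dim} gives (a) or (b). If $\Delta=0$, Proposition \ref{double} gives (c) or (d). Finally, in case (d) the exponent is real and $b\ep\ne0$. Proposition \ref{bound} then gives $|b\ep(j+\nu)|\le\|c\|$, which leaves finitely many $j$.
\end{proof}

\begin{rem}
For a fixed $j$ with $j+\nu\ne0$, case (d) occurs for at most finitely many $\ep$. We may assume $b\ne0$. With $D$ as in the proof of Proposition \ref{count}, we have locally
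\[
z_1^k+z_2^k=\frac1{2\pi i}\int_{\partial D}\sig^k\,\frac{F'(\sig)}{F(\sig)}\,d\sig,
\]
so $\Delta$ is real analytic in $\ep$. It is negative for large $|\ep|$ by Proposition \ref{bound}, and therefore has finitely many zeros.
\end{rem}

\begin{rem}
By \eqref{ineq}, no exponent lies in $i\R\setminus\{0\}$. The assumption to this effect in Theorems 6.5, 7.3 and 8.1 of \cite{Mez} is thus always satisfied. We do not examine here how the later sections of \cite{Mez} should be modified in case (d).
\end{rem}

\section{Example}

We check directly, without Theorem \ref{main}, that case (d) occurs. Take $a=b=1$, $\nu=0$ and $c(t)=i\ei{2it}$, a member of the family in \cite[section 3]{Mez}. With $\phi=\ei{it}x$ and $\psi=\ei{-it}y$, system \eqref{sys} becomes
\[
\lam x'=i(\sig-\lam)x+iy,\qquad\ov\lam y'=-i(\sig-\ov\lam)y-ix.
\]
The coefficients are constant, so each Fourier mode $(x_n,y_n)\ei{int}$ of a periodic solution is again a solution. It gives the element
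\[
\ei{it}\left(r^\sig x_n\ei{int}+\ov{r^\sig y_n}\,\ei{-int}\right)
\]
of $W(\sig)$. If $n\ne0$ and the mode is nonzero, this is a basic solution. It has no zeros, so $|x_n|\ne|y_n|$ and its winding number is $1\pm n\ne1$. The basic solutions with winding number $1$ are therefore those that come from constant $x$ and $y$, that is, from
\[
y=(\lam-\sig)x,\qquad x=(\ov\lam-\sig)y.
\]
A nonzero solution exists exactly when $(\sig-1)^2+\ep^2=1$. Hence
\[
\sig_1^\pm(\ep)=\begin{cases}1\pm\sqrt{1-\ep^2}&\text{if }|\ep|\le1,\\ 1+i\sgn(\ep)\sqrt{\ep^2-1}&\text{if }|\ep|>1.\end{cases}
\]
For $\ep=1$ we have $\sig=1$ and $y=ix$, so $w=(x-i\ov x)r\ei{it}$. Since $x-i\ov x=(\mathrm{Re}\,x-\mathrm{Im}\,x)(1-i)$, every basic solution of $\cl_1$ with winding number $1$ is a real multiple of $(1-i)r\ei{it}$. The second solution \eqref{log} is
\[
u(r,t)=r\ei{it}\bigl((1-i)\log r-1\bigr).
\]

\end{document}
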